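\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}

\title{A short proof of the Ingremeau--Rivera lower bound\\ for the Bogomolny--Schmit constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $f$ be the \textbf{random monochromatic plane wave}, that is, the centred Gaussian field on $\R^2$ with continuous sample paths and covariance $\E[f(x)f(y)]=J_0(|x-y|)$. Throughout, $J_n$ is the Bessel function of the first kind of order $n$, and $B(x,R)$ is the open disc with centre $x$ and radius $R$. The connected components of $\{f\neq 0\}$ are called nodal domains, and $N(R,f)$ counts those contained in $B(0,R)$. The \emph{Bogomolny--Schmit constant} is
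\[
\nu_{BS}=4\pi\lim_{R\to\infty}\frac{\E N(R,f)}{\pi R^2}\, .
\]
The existence and positivity of this limit are due to Nazarov and Sodin \cite{NS09,NS16}.

The percolation model of Bogomolny and Schmit \cite{BS02} predicts a value close to $0.0624$, while simulations \cite{Nas11,Kon12,BK13} point to $0.0589$. Proven lower bounds are far smaller. One of order $10^{-319}$ was obtained by Nastasescu \cite{Nas11}, and Ingremeau and Rivera \cite{IR18} raised it to $1.39\times10^{-4}$. We know of no later improvement or other proof of their bound. This note gives a simpler proof, which also yields a marginally larger constant.

\begin{theorem}\label{t.main}
\[
\nu_{BS}\geq\frac{7\pi}{153600}>1.39\times 10^{-4}.
\]
\end{theorem}

The argument of \cite{IR18} combines a conditional Kac--Rice formula on a circle, a radial averaging argument for the equation $\Delta f+f=0$, the isodiametric inequality, and the numerical evaluation of a difference of two Gaussian tails. None of these is needed here. The Cauchy--Schwarz inequality shows that a small nodal domain appears as soon as $f(0)^2$ exceeds a certain sum of independent exponential variables. The probability of this event is elementary to estimate, and the resulting domains are counted by the points of a square lattice.

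Several ideas are borrowed. Looking for a sign change between a point and a circle around it, by separating the radial part of $f$ from the rest, is the barrier method of \cite[Section 3]{NS09}. An explicit version of that method, based on Markov's inequality, appears in \cite{CE20}. From \cite{IR18} we take the choice of the radius $r$, and the observation that two such points in the same nodal domain are within distance $r$ of each other. The passage to polar coordinates in Lemma~\ref{l.prob} is Craig's representation of the Gaussian tail \cite{Cra91}, which is routinely applied to sums of exponential variables in communication theory \cite{SA98}.

We shall rely on three classical facts.
\begin{itemize}
\item The field can be realised, in polar coordinates, as
\begin{equation}\label{e.series}
f(\rho,\theta)=X_0J_0(\rho)+\sqrt2\sum_{n\geq1}J_n(\rho)\big(X_n\cos n\theta+Y_n\sin n\theta\big),
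\end{equation}
where all the $X_n$ and $Y_n$ are independent standard Gaussian variables (see \cite[Section 4.2]{NS10}). In particular $f(0)=X_0$.

\item For $x>0$, $t\in\mathbb{C}\setminus\{0\}$ and integers $k\geq0$, one has the generating function \cite[9.1.41]{AS64} and Wallis' integral:
\begin{equation}\label{e.classical}
\sum_{n\in\Z}t^nJ_n(x)=e^{\frac x2(t-1/t)},\qquad
\frac1{2\pi}\int_0^{2\pi}\cos^{2k}\theta\,d\theta=\frac{1}{4^k}\binom{2k}{k}.
\end{equation}

\item The first positive zero of $J_1$ is $r=3.8317\ldots$, and $J_0(r)=J_1'(r)=-0.4027\ldots$ \cite[Table 9.5]{AS64}. We keep this value of $r$ from now on. Since $J_0(x)+J_2(x)=2J_1(x)/x$, we have
\begin{equation}\label{e.r}
J_1(r)=0,\qquad J_2(r)=-J_0(r),\qquad J_0(r)<-0.4,\qquad r^2<15 .
\end{equation}
\end{itemize}

\section{Proof of Theorem \ref{t.main}}

Call a point $x\in\R^2$ \emph{enclosed} if $f(x)f(y)<0$ whenever $|y-x|=r$. We will show that the origin is enclosed when $X_0^2>Q$, where
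\[
Q=\sum_{n\geq2}a_n(X_n^2+Y_n^2),\qquad a_2=10,\qquad a_n=3^{5-n}\quad(n\geq3).
\]
The first lemma estimates how often this happens.

\begin{lemma}\label{l.prob}
We have $\prob[X_0^2>Q]\geq 7/40960$.
\end{lemma}

\begin{proof}
Let $Y_0$ be one more standard Gaussian variable, independent of the others, and write $(X_0,Y_0)=(S\cos\phi,S\sin\phi)$. Then $S$, $\phi$ and $Q$ are independent, $\phi$ is uniform on $[0,2\pi)$, and $\prob[S^2>t]=e^{-t/2}$ for $t\geq0$. Each $X_n^2+Y_n^2$ has the law of $S^2$, and $\E[e^{-\lambda S^2/2}]=1/(1+\lambda)$ for $\lambda\geq0$. With $c=\cos^2\phi$, it follows that
\[
\prob[X_0^2>Q]=\prob[S^2>Q/c]=\E\big[e^{-Q/(2c)}\big]=\E\Big[\prod_{n\geq2}\frac{1}{1+a_n/c}\Big].
\]
As $c\leq1$, each of the first five factors is at least $c/(1+a_n)$, and
$\prod_{n=2}^6(1+a_n)=11\cdot10\cdot4\cdot2\cdot\frac43=\frac{3520}{3}$.
As $\sum_{n\geq7}a_n=\frac16$, the product of the other factors is at least $e^{-1/(6c)}\geq1-\frac1{6c}$. Wallis' integral now gives
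\[
\prob[X_0^2>Q]\geq\frac{3}{3520}\,\E\Big[c^5-\frac{c^4}{6}\Big]
=\frac{3}{3520}\Big(\frac{63}{256}-\frac{35}{768}\Big)=\frac{7}{40960}\, .\qedhere
\]
\end{proof}

The second lemma is deterministic.

\begin{lemma}\label{l.enclosed}
If $X_0^2>Q$, then the origin is enclosed.
\end{lemma}

\begin{proof}
Write $J_n$ for $J_n(r)$. Apply Parseval's identity to the generating function in \eqref{e.classical} with $t=\sqrt3\,e^{i\theta}$, then expand the exponential and use Wallis' integral:
\[
\sum_{n\in\Z}3^nJ_n^2=\frac1{2\pi}\int_0^{2\pi}e^{(2r/\sqrt3)\cos\theta}\,d\theta
=\sum_{k\geq0}\frac{(r^2/3)^k}{(k!)^2}
<\sum_{k\geq0}\frac{5^k}{(k!)^2}<17.1<107J_0^2 .
\]
(The first six terms of the last series are at most $1$, $5$, $6.25$, $3.48$, $1.09$, $0.22$, and the others add up to less than $0.04$.) By \eqref{e.r}, the terms $n=0$ and $n=2$ on the left contribute $10J_0^2$. Hence $\sum_{n\geq3}3^nJ_n^2<97J_0^2$, and
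\[
\sum_{n\geq2}\frac{J_n^2}{a_n}<\Big(\frac1{10}+\frac{97}{243}\Big)J_0^2<\frac{J_0^2}{2}\, .
\]
The term $n=1$ of \eqref{e.series} vanishes at $\rho=r$. So for every $\theta$, the Cauchy--Schwarz inequality yields
\[
\big(f(r,\theta)-X_0J_0\big)^2\leq 2\Big(\sum_{n\geq2}\frac{J_n^2}{a_n}\Big)Q\leq J_0^2\,Q<(X_0J_0)^2 .
\]
Thus $f(r,\theta)$ has the sign of $X_0J_0$, which is opposite to that of $f(0)=X_0$.
\end{proof}

It remains to count. The nodal domain of an enclosed point $x$ cannot meet the circle $|y-x|=r$, so it lies in $B(x,r)$. If $x$ belongs to the lattice $r\Z^2$, this open disc contains no other lattice point. Therefore the enclosed points of $r\Z^2\cap B(0,R-r)$ lie in distinct nodal domains, all contained in $B(0,R)$. By stationarity and the two lemmas, each point is enclosed with probability at least $7/40960$, so that
\[
\E N(R,f)\geq\frac{7}{40960}\,\textup{Card}\big(r\Z^2\cap B(0,R-r)\big).
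\]
This cardinality is asymptotic to $\pi R^2/r^2$ as $R\to\infty$. Since $r^2<15$, we conclude that
\[
\nu_{BS}\geq\frac{4\pi}{15}\cdot\frac{7}{40960}=\frac{7\pi}{153600}=1.43\ldots\times10^{-4},
\]
which proves Theorem~\ref{t.main}.\qed

\end{document}
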